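\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bs}{\backslash}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Vol}{Vol}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
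\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Canonical Local Periods as Geometric Series of Hecke Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cai and Fan on the rationality and meromorphy of canonical local periods in families. The period is a finite sum of geometric series of Hecke operators, and Nakayama's lemma shows that it is regular near each tempered point. The argument covers every strongly tempered spherical pair of reductive groups and needs no rigidity of the discrete support.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Local integrals in families}
Constructions of $p$-adic $L$-functions often require a local integral to depend algebraically on a representation. For Rankin--Selberg integrals, results of this kind are due to Cogdell and Piatetski-Shapiro \cite{CPS} in families of induced representations, and to Moss \cite{Mos} over Noetherian coefficient rings. Girsch \cite{Gir} treats the doubling integrals. For symmetric pairs, Blanc--Delorme \cite{BD} and Chen--Matringe \cite{CM} construct rational families of invariant forms on induced representations.

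This paper concerns integrals of matrix coefficients over a subgroup. Harris \cite[\S4]{Har} proved their rationality for the unitary Gan--Gross--Prasad pairs, and Liu--Zhang--Zhang \cite[\S4.1]{LZZ} interpolated them in the toric case. Cai and Fan \cite{CF} posed the general problem for the canonical local periods of Sakellaridis--Venkatesh \cite{SV}.

\subsection{Canonical local periods in families}\label{setup}
Let $F$ be a finite extension of $\BQ_p$, let $G$ be a connected reductive $F$-group, and let $H\subset G$ be a closed reductive $F$-subgroup. Fix a Haar measure on $H(F)$ that gives compact open subgroups rational volume.

Let $R$ be a reduced algebra of finite type over a field that embeds into $\BC$, and let $\Sigma$ be a dense set of closed points of $X=\Spec R$. Let $\pi$ and $\wt\pi$ be finitely generated smooth admissible $R[G(F)]$-modules with a $G(F)$-invariant $R$-bilinear pairing $\langle\cdot,\cdot\rangle:\pi\times\wt\pi\to R$. For $x\in\Sigma$ and $\tau:k(x)\hookrightarrow\BC$, write $\pi|_x=\pi\otimes_Rk(x)$ and $\pi_\tau=\pi|_x\otimes_{k(x),\tau}\BC$, and likewise for $\wt\pi$. We make two assumptions at each $x\in\Sigma$.
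\begin{enumerate}[(a)]
\item The induced pairing $\pi|_x\times\wt\pi|_x\to k(x)$ is non-degenerate.
\item We are given a non-empty set $\CE(x)$ of embeddings $\tau:k(x)\hookrightarrow\BC$ for which all the integrals
\[\alpha_\tau(v,\wt v)=\int_{H(F)}\langle hv,\wt v\rangle\,dh,\qquad v\in\pi_\tau,\ \wt v\in\wt\pi_\tau,\]
converge absolutely.
\end{enumerate}

The setting of \cite{CF}, which we call the \emph{strongly tempered case}, is a special case of this one. There $H\bs G$ is spherical, and all tempered matrix coefficients of $G(F)$ are integrable on $H(F)$. The two modules are torsion-free, with absolutely irreducible fibres along $\Sigma$. The set $\CE(x)$, assumed non-empty, consists of the $\tau$ for which $\pi_\tau$ is tempered. Then $\alpha_\tau$ is the canonical local period \cite[Theorem 6.2.1]{SV}.

\begin{conj}[{Cai--Fan \cite[Conjecture 1.1]{CF}}]\label{conj}
In the strongly tempered case, the following hold.
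\begin{enumerate}[\upshape(1)]
\item \textup{(Rationality)} For each $x\in\Sigma$, exactly one bi-$H(F)$-invariant pairing $\alpha_x:\pi|_x\times\wt\pi|_x\to k(x)$ becomes $\alpha_\tau$ after base change along every $\tau\in\CE(x)$.
\item \textup{(Meromorphy)} There are an open set $X'\subset X$ containing $\Sigma$ and a bi-$H(F)$-invariant $R$-bilinear pairing $\alpha:\pi\times\wt\pi\to\CO(X')$ that specializes to $\alpha_x$ at every $x\in\Sigma$.
\end{enumerate}
\end{conj}

The main theorem of Cai and Fan \cite[Theorem 1.2]{CF} assumes that $G$ is split and that $H\bs G$ has no roots of type $N$. It gives (1), and it gives (2) over a dense open subset that may miss points of $\Sigma$. It gives (2) in full when the discrete support of $\pi$ is rigid along $\Sigma$. The following statement contains all three assertions.

\begin{thm}\label{main}
Statements \textup{(1)} and \textup{(2)} hold under assumptions \textup{(a)} and \textup{(b)} alone. In particular, Conjecture \ref{conj} is true.
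\end{thm}

\begin{remark}
The proof in \cite{CF} uses the admissibility of Jacquet modules over $R$ \cite{DHKM} and Casselman's pairing at the generic points of $X$. It proceeds by an induction governed by combinatorial data called reduction structures, which are built case by case from the classification in \cite{WZ}. None of this is needed here. We use only classical structure theory of $p$-adic groups: the Cartan decomposition with its volume formula, and the Iwahori factorization. We do not address the further conjectures of \cite[\S3]{CF} on general spherical varieties.
\end{remark}

\subsection{Sketch of the proof}
Consider first the triple product pair $H=\PGL_2\subset G=\BG_m\bs\GL_2^3$. Put $s=\diag(\varpi,1)$, give $K_H=\PGL_2(\CO_F)$ volume one, and let $v,\wt v$ be fixed by $K_H$. Choose a principal congruence subgroup $K$ of the \emph{large} group $G(F)$ that fixes both vectors. Let $e_K$ denote averaging over $K$, and let $U=q\,e_Ks$ act on $\pi^K$. Then $U^n=q^ne_Ks^n$, so
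\[\alpha_\tau(v,\wt v)=\langle v,\wt v\rangle+(1+q^{-1})\sum_{n\geq1}q^n\langle s^nv,\wt v\rangle
=\big\langle(1+q^{-1}U)(1-U)^{-1}v,\wt v\big\rangle.\]
Here $1-U$ is invertible on $\pi_\tau^K$ because \emph{all} matrix coefficients of $\pi_\tau$ are integrable. The right side is defined over $k(x)$, which gives rationality. An endomorphism of a finite $R$-module that is invertible on the fibre at $x$ is invertible near $x$. This gives meromorphy, once we check that the neighbourhood can be chosen independently of $K$.

In higher rank we cut the dominant cone of $H$ along the root hyperplanes of $G$. For $\GL_2\subset\GL_3\times\GL_2$, the half-plane $a\geq b$ is cut along $a=b$, $a=0$ and $b=0$. This leaves the origin, four rays and three open sectors. Each piece lies in one closed Weyl chamber of $G$, where Hecke operators multiply, so it contributes a product of geometric series.

Several of these ideas come from earlier work. Starting from the Cartan decomposition of $H$ follows \cite{Har,CF}. Gurevich and Offen \cite{GO} subdivide the cone of $H$ by the chambers of $G$ to study convergence for symmetric pairs. The multiplicativity of the Hecke operators and their relation to Jacquet modules go back to Jacquet and Casselman \cite[\S4.1]{Cas}. Lemma \ref{series} is a counterpart of \cite[Lemma 4.19]{CF}, where convergence is used to bound exponents. The simplification comes from working on $\pi^K$, which is finite over $R$ by hypothesis, and from choosing denominators by Nakayama's lemma.

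\section{Notation and conventions}
We keep the notation of \S\ref{setup}. Let $\varpi$ be a uniformizer of $F$, let $\val$ be the normalized valuation, and let $q$ be the order of the residue field. We put $\BN=\{0,1,2,\dots\}$.

\subsection{Fibres}\label{fibres}
We write $\fm_x\subset R$ for the maximal ideal of $x\in\Sigma$. Since $X$ is reduced and $\Sigma$ is dense, a regular function on an open set $W\subset X$ is determined by its values on $\Sigma\cap W$.

\subsection{Parabolic subgroups}
Fix maximal split tori $A_H\subset H$ and $A\subset G$ with $A_H\subset A$. All parabolic subgroups of $G$ below contain $A$, as do their Levi factors. A bar denotes the opposite subgroup.

A cocharacter $\lambda$ of $A$ defines a parabolic subgroup $P_\lambda=MN$, where $M$ is the centralizer of $\lambda$ and the roots in $N$ are those positive on $\lambda$. The element $s=\lambda(\varpi)$ is central in $M(F)$, and $s^jus^{-j}\to1$ as $j\to+\infty$ for each $u\in N(F)$. The cocharacter $\lambda$ is \emph{dominant} for a minimal parabolic subgroup $P_0$ if $P_0\subset P_\lambda$, that is, if it lies in the closed Weyl chamber of $P_0$.

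\subsection{Smooth admissible modules}\label{modules}
Admissibility means that $\pi^K$ is a finite $R$-module for each compact open $K\subset G(F)$. For a compact subgroup $K$, let $e_K$ be the operator of averaging over $K$. On each vector it is a finite average, so it is defined because $\BQ\subset R$. It projects onto the $K$-invariants, and hence $(\pi\otimes_RB)^K=\pi^K\otimes_RB$ for every $R$-algebra $B$.

We have $\langle e_Kv,\wt v\rangle=\langle v,e_K\wt v\rangle$. So for $K$ compact open, (a) gives a perfect pairing of the finite-dimensional spaces $(\pi|_x)^K$ and $(\wt\pi|_x)^K$, and therefore of $\pi_\tau^K$ and $\wt\pi_\tau^K$.

\section{Local periods as geometric series}
In this section we prove Theorem \ref{main}. Until the final proof we assume that $H$ is connected.

\subsection{Preliminaries}
We recall two classical results. The first concerns $G$; see \cite[Proposition 1.4.4]{Cas} or \cite[V.5.2]{Ren}.

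\begin{thm}[Iwahori factorization]\label{Iwahori}
Let $P_0=M_0N_0$ be a minimal parabolic subgroup of $G$. The identity of $G(F)$ has a neighbourhood basis of compact open subgroups $K$ such that
\begin{itemize}
\item $K=(K\cap N)(K\cap M)(K\cap\bar N)$ for every parabolic subgroup $MN\supset P_0$;
\item $a(K\cap P_0)a^{-1}\subset K$ and $a^{-1}(K\cap\bar N_0)a\subset K$ whenever $a=\lambda(\varpi)$ with $\lambda$ dominant for $P_0$.
\end{itemize}
\end{thm}
We call these subgroups \emph{good} for $P_0$.

The second result concerns $H$. Let $M_HN_H$ be a minimal parabolic subgroup of $H$ with $M_H=Z_H(A_H)$, and put $\delta(m)=|\det(\Ad m\mid\Lie N_H)|\in q^\BZ$ for $m\in M_H(F)$. Let $V=X_*(A_H)\otimes\BR$, and let $V^+$ be the cone on which the roots in $N_H$ are non-negative. Define $\nu:M_H(F)\to V$ by $\chi(\nu(m))=\val\chi(m)$ for all $F$-rational characters $\chi$ of $M_H$. Its image $\Lambda$ is a lattice, and $\nu(\lambda(\varpi))=\lambda$ for $\lambda\in X_*(A_H)$. Let $K_H\subset H(F)$ be the stabilizer of a special point $o$ in the apartment of $A_H$ in the extended building. It is compact and open.

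\begin{thm}[Cartan decomposition]\label{Cartan}
The rule $\nu(m)\mapsto K_HmK_H$ is a well-defined bijection from $\Lambda\cap V^+$ onto $K_H\bs H(F)/K_H$. For $\nu(m)\in V^+$, the number $\delta(m)\Vol(K_HmK_H)$ depends only on the set of roots of $H$ that vanish at $\nu(m)$.
\end{thm}
\begin{proof}
The bijection is \cite[3.3.3]{Tit}. The volume formula is due to Macdonald \cite[(3.2.15)]{Mac}. As he treats simply connected groups, we recall why it holds in general.

The group $K_m=K_H\cap mK_Hm^{-1}$ is the fixer of $\{o,mo\}$. By \cite[3.1.1]{Tit}, it is the product of its intersections with the positive root groups (in any order), with the negative root groups, and with the normalizer of $A_H$. Let $Q=LN_Q\subset H$ be the parabolic subgroup defined by $\nu(m)$. A root group $H_\beta$ meets $K_m$ in $m(K_H\cap H_\beta)m^{-1}$ if $H_\beta\subset N_Q$, and in $K_H\cap H_\beta$ otherwise. An element of $K_H$ normalizing $A_H$ fixes $mo$ exactly when it lies in $L$. Therefore
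\[K_m=mZ^+m^{-1}\cdot Z^-,\]
where $Z^+\subset N_Q(F)$ and $Z^-\subset\bar Q(F)$ depend only on $Q$. On the open set $N_Q(F)\times\bar Q(F)$, Haar measure is a product measure, and conjugation by $m$ scales volumes in $N_Q(F)$ by $\delta(m)$. So $\Vol(K_m)/\delta(m)$ depends only on $Q$. Finally, $\Vol(K_HmK_H)=\Vol(K_H)^2/\Vol(K_m)$.
\end{proof}

\subsection{Summation over a cell}
For $n\in\BN^d$ we abbreviate $s_1^{n_1}\cdots s_d^{n_d}$ to $s^n$, and similarly for other $d$-tuples.

\begin{lem}\label{cells}
The group $H(F)$ is a finite disjoint union of sets, called \emph{cells}, of the form
\[\CC=\bigsqcup_{n\in\BN^d}K_Hms^nK_H,\qquad\text{with}\quad\Vol(K_Hms^nK_H)=c_0\,c^n.\]
Here $d\geq0$, $m\in H(F)$ and $c_0,c_1,\dots,c_d\in\BQ_{>0}$. Moreover $s_i=\lambda_i(\varpi)$, where $\lambda_1,\dots,\lambda_d\in X_*(A_H)$ are dominant for a common minimal parabolic subgroup $P_0$ of $G$. All these data depend on the cell.
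\end{lem}
\begin{proof}
Restrict the roots of $G$ to $V$. The roots of $H$ are among these restrictions, since $\Lie H\subset\Lie G$. Cut $V$ along the kernels of the non-zero restrictions and along the coordinate hyperplanes of a basis of $X_*(A_H)$. Subdivide the resulting rational fan into a simplicial one \cite[\S2.6]{Ful}. Then $V^+$ is a finite disjoint union of cones
\[\sigma=\BR_{>0}\lambda_1+\dots+\BR_{>0}\lambda_d,\qquad\lambda_i\in X_*(A_H)\ \text{linearly independent},\]
on each of which every root of $G$ has constant sign in $\{+,0,-\}$. A closed Weyl chamber of $G$ that meets $\sigma$ therefore contains $\sigma$, and so contains all the $\lambda_i$.

Each point of $\Lambda\cap\sigma$ is uniquely $\mu+\sum n_i\lambda_i$ with $n\in\BN^d$ and with $\mu$ in the finite set $\Lambda\cap\sum_i(0,1]\lambda_i$. Choose $m$ with $\nu(m)=\mu$. By Theorem \ref{Cartan}, the pairs $(\sigma,\mu)$ give the required cells, with $c_0=\Vol(K_HmK_H)$ and $c_i=\delta(s_i)^{-1}$.
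\end{proof}

Fix a cell $\CC$. For a subgroup $K$ that is good for its $P_0$, define
\[U_i=c_i\,e_Ks_i\in\End_R(\pi^K),\qquad1\leq i\leq d.\]
These operators commute, and
\begin{equation}\label{power}
U^nv=c^ne_Ks^nv\qquad(v\in\pi^K,\ n\in\BN^d).
\end{equation}
Indeed, let $a,b$ be monomials in the $s_i$, and write $k\in K$ as $k^+k^-$ with $k^+\in K\cap P_0$ and $k^-\in K\cap\bar N_0$. Theorem \ref{Iwahori} gives
\[e_K\,akb\,v=e_K\,(ak^+a^{-1})\,ab\,(b^{-1}k^-b)\,v=e_K\,ab\,v.\]
Averaging over $k$ yields $e_Kae_Kbv=e_Kabv$, and both claims follow.

\begin{lem}\label{series}
Let $x\in\Sigma$ and $\tau\in\CE(x)$, and let $K$ be good. Then each $1-U_i$ is invertible on $\pi_\tau^K$, and hence on $(\pi|_x)^K$. If $v\in\pi_\tau$ and $\wt v\in\wt\pi_\tau$ are such that $K$ fixes $e_{K_H}v$ and $m^{-1}e_{K_H}\wt v$, then
\begin{equation}\label{cell-formula}
\int_\CC\langle hv,\wt v\rangle\,dh=c_0\Big\langle\prod_{i=1}^d(1-U_i)^{-1}e_{K_H}v,\ m^{-1}e_{K_H}\wt v\Big\rangle.
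\end{equation}
\end{lem}
\begin{proof}
Take any $w\in\pi_\tau^K$ and $\wt w\in\wt\pi_\tau^K$, and put $\phi(h)=\langle hw,m\wt w\rangle$. This function is bi-invariant under some open subgroup $J\subset K_H$. Each double coset $K_HhK_H$ is covered by $[K_H:J]^2$ two-sided translates of $JhJ$, and $H(F)$ is unimodular. So \eqref{power} and (b) give
\[c_0\sum_{n\in\BN^d}|\langle U^nw,\wt w\rangle|=\sum_{n\in\BN^d}\Vol(K_Hms^nK_H)\,|\phi(ms^n)|\leq[K_H:J]^2\int_\CC|\phi(h)|\,dh<\infty.\]
By the perfect pairing of \S\ref{modules}, the series $\sum_nU^n$ converges absolutely in the finite-dimensional space $\End(\pi_\tau^K)$. In particular $\sum_{j\geq0}U_i^j$ converges, and its sum is an inverse of $1-U_i$. Thus $\sum_nU^n=\prod_i(1-U_i)^{-1}$.

Integrating over one double coset at a time, the left side of \eqref{cell-formula} becomes
\[\sum_nc_0c^n\langle ms^ne_{K_H}v,e_{K_H}\wt v\rangle=c_0\sum_n\langle U^ne_{K_H}v,m^{-1}e_{K_H}\wt v\rangle,\]
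which is the right side.
\end{proof}

\subsection{Variation in families}
We now invert $1-U_i$ on a neighbourhood of $x$ that does not depend on $K$.

\begin{prop}\label{uniform}
Fix a cell, an index $1\leq i\leq d$ and a point $x\in\Sigma$. There is an $f\in R$ with $f(x)\neq0$ such that $1-U_i$ is invertible on $\pi^K[1/f]$ for every good $K$.
\end{prop}
\begin{proof}
Let $P=MN$ be the parabolic subgroup $P_{\lambda_i}\supset P_0$. Let $\pi(N)$ be the span of the vectors $uw-w$ with $u\in N(F)$ and $w\in\pi$. Since $\pi$ is smooth and finitely generated and $P(F)\bs G(F)$ is compact, $\pi$ is finitely generated over $R[P(F)]$. Choose a good $K_0$ that fixes a finite set of such generators.

Regard $\pi^{K_0}$ as a finite $R[T]$-module, with $T$ acting by $U_i$. By Lemma \ref{series}, we have $(\fm_x,1-T)\pi^{K_0}=\pi^{K_0}$. Nakayama's lemma then gives $\Phi\in R[T]$ with
\[\Phi(U_i)\pi^{K_0}=0,\qquad f:=\Phi(1)\equiv1\pmod{\fm_x}.\]

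Let $v\in\pi^{K_0}$ and $j\geq0$. By Theorem \ref{Iwahori}, the vector $s_i^jv$ is fixed by $K_0\cap M$ and $K_0\cap\bar N$, so $e_{K_0}s_i^jv\equiv s_i^jv$ modulo $\pi(N)$. By \eqref{power}, it follows that $\Phi(c_is_i)v\equiv\Phi(U_i)v=0$. The action of $s_i$ on $\pi/\pi(N)$ commutes with $P(F)$, and $\pi^{K_0}$ generates $\pi$ over $R[P(F)]$. Hence
\[\Phi(c_is_i)\,\pi\subset\pi(N).\]

Now let $K$ be any good subgroup. Each vector of $\pi(N)$ is killed by $e_Ks_i^j$ for all large $j$, because $e_Ks_i^j(uw-w)=0$ as soon as $s_i^jus_i^{-j}\in K$. For $v\in\pi^K$ and large $j$, \eqref{power} therefore gives
\[U_i^j\,\Phi(U_i)v=c_i^j\,e_Ks_i^j\,\Phi(c_is_i)v=0.\]
One $j$ serves for all $v$, since $\pi^K$ is finite over $R$. Write $T^j\Phi(T)=f-(1-T)\Psi(T)$ with $\Psi\in R[T]$. Then $(1-U_i)\Psi(U_i)=\Psi(U_i)(1-U_i)=f$ on $\pi^K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $H$ is connected. Let $B$ be an $R$-algebra such that $1-U_i$ is invertible on $\pi^K\otimes_RB$ for all cells, all $i$ and all good $K$. For $v\in\pi\otimes_RB$ and $\wt v\in\wt\pi\otimes_RB$, put
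\begin{equation}\label{formula}
I_B(v,\wt v)=\sum_\CC c_0\Big\langle\prod_{i=1}^d(1-U_i)^{-1}e_{K_H}v,\ m^{-1}e_{K_H}\wt v\Big\rangle\in B.
\end{equation}
Here we choose, for each of the finitely many cells, a good $K$ that fixes $e_{K_H}v$ and $m^{-1}e_{K_H}\wt v$. With these choices fixed, \eqref{formula} commutes with homomorphisms between such $R$-algebras.

\emph{Rationality.} By Lemma \ref{series} we may take $B=k(x)$, and then
\[\tau\big(I_{k(x)}(v,\wt v)\big)=\alpha_\tau(v\otimes1,\wt v\otimes1)\qquad\text{for all }\tau\in\CE(x).\]
The set $\CE(x)$ is non-empty and each $\tau$ is injective. So $\alpha_x:=I_{k(x)}$ is independent of the choices, is bilinear and bi-$H(F)$-invariant, and is the only pairing with this property.

\emph{Meromorphy.} For $x\in\Sigma$, let $f_x$ be the product, over all cells and indices, of the elements given by Proposition \ref{uniform}. The open set $X'=\bigcup_{x\in\Sigma}\Spec R[1/f_x]$ contains $\Sigma$. Let $v\in\pi$ and $\wt v\in\wt\pi$. Then $I_{R[1/f_x]}(v,\wt v)$ is a regular function on $\Spec R[1/f_x]$, and its value at any $y\in\Sigma$ in this set is $\alpha_y(v|_y,\wt v|_y)$. By \S\ref{fibres}, these functions are independent of the choices and agree on overlaps. They glue to an element $\alpha(v,\wt v)\in\CO(X')$. The identities expressing $R$-bilinearity and bi-$H(F)$-invariance of $\alpha$ hold at every point of $\Sigma$, and hence on $X'$.

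If $H$ is disconnected, write $H(F)=\bigsqcup_jH^\circ(F)h_j$, a finite union. The period of $(v,\wt v)$ over $H(F)$ is the period of $(\sum_jh_jv,\wt v)$ over $H^\circ(F)$. The same argument applies, using the cells of $H^\circ$ and replacing $v$ by $\sum_jh_jv$ in \eqref{formula}.
\end{proof}

\begin{thebibliography}{DHKM}

\bibitem[BD]{BD} P. Blanc and P. Delorme, \emph{Vecteurs distributions $H$-invariants de repr\'esentations induites, pour un espace sym\'etrique r\'eductif $p$-adique $G/H$}, Ann. Inst. Fourier \textbf{58} (2008), 213--261.

\bibitem[CF]{CF} L. Cai and Y. Fan, \emph{Families of canonical local periods on spherical varieties}, arXiv:2107.05921.

\bibitem[Cas]{Cas} W. Casselman, \emph{Introduction to the theory of admissible representations of $p$-adic reductive groups}, notes, 1995.

\bibitem[CM]{CM} F. Chen and N. Matringe, \emph{The algebraic theory of non-archimedean intertwining periods}, arXiv:2610.17783.

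\bibitem[CPS]{CPS} J. Cogdell and I. Piatetski-Shapiro, \emph{Derivatives and $L$-functions for $\GL_n$}, in: Representation theory, number theory, and invariant theory, Progr. Math. \textbf{323}, Birkh\"auser, 2017.

\bibitem[DHKM]{DHKM} J.-F. Dat, D. Helm, R. Kurinczuk and G. Moss, \emph{Finiteness for Hecke algebras of $p$-adic groups}, J. Amer. Math. Soc. \textbf{37} (2024), 929--949.

\bibitem[Ful]{Ful} W. Fulton, \emph{Introduction to toric varieties}, Ann. of Math. Stud. \textbf{131}, Princeton University Press, 1993.

\bibitem[Gir]{Gir} J. Girsch, \emph{The doubling method in algebraic families}, preprint, 2021.

\bibitem[GO]{GO} M. Gurevich and O. Offen, \emph{A criterion for integrability of matrix coefficients with respect to a symmetric space}, J. Funct. Anal. \textbf{270} (2016), 4478--4512.

\bibitem[Har]{Har} M. Harris, \emph{$L$-functions and periods of adjoint motives}, Algebra Number Theory \textbf{7} (2013), 117--155.

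\bibitem[LZZ]{LZZ} Y. Liu, S. Zhang and W. Zhang, \emph{A $p$-adic Waldspurger formula}, Duke Math. J. \textbf{167} (2018), 743--833.

\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Spherical functions on a group of $p$-adic type}, Publ. Ramanujan Inst. \textbf{2}, Madras, 1971.

\bibitem[Mos]{Mos} G. Moss, \emph{Interpolating local constants in families}, Math. Res. Lett. \textbf{23} (2016), 1789--1817.

\bibitem[Ren]{Ren} D. Renard, \emph{Repr\'esentations des groupes r\'eductifs $p$-adiques}, Cours Sp\'ecialis\'es \textbf{17}, Soc. Math. France, 2010.

\bibitem[SV]{SV} Y. Sakellaridis and A. Venkatesh, \emph{Periods and harmonic analysis on spherical varieties}, Ast\'erisque \textbf{396} (2017).

\bibitem[Tit]{Tit} J. Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. \textbf{33}, Part 1, Amer. Math. Soc., 1979, 29--69.

\bibitem[WZ]{WZ} C. Wan and L. Zhang, \emph{Periods of automorphic forms associated to strongly tempered spherical varieties}, arXiv:2102.03695.

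\end{thebibliography}
\end{document}
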